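\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{untheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\To}{\Longrightarrow}

\title[Crystallographic approximate fibrations]{Crystallographic manifold approximate fibrations over the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a crystallographic group of rank $n$ with point group $G$. We show that a manifold $W$ of dimension $>4$ is finitely dominated and admits a cocompact, free, proper $\Gamma$-action if and only if it is the $\Z^n$-cover induced by an equivariant manifold approximate fibration from a free $G$-manifold to the $n$-torus. If $\Gamma$ splits, then every free $G$-action on $W$ with a proper equivariant bounded fibration to $\R^n$ extends to such a $\Gamma$-action. For the infinite dihedral group this proves a statement that Hughes and Khan had retracted. Freeness can be dropped from the extension theorem exactly when $G$ acts freely on $S^{n-1}$. The main tool is an equivariant sucking principle over arbitrary compact $G$-polyhedra.
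\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our starting point is a theorem of Chapman \cite{Ch}; see \cite{HK} for this formulation and \cite{HR} for a detailed account.

\begin{untheorem}[Chapman]
For a connected manifold $W$ of dimension $>4$, the following are equivalent: $W$ is finitely dominated and has a cocompact, free, proper $\Z$-action; $W$ has a proper bounded fibration to $\R$; $W$ has a manifold approximate fibration to $\R$; $W$ is the infinite cyclic cover induced by a manifold approximate fibration over $S^1$.
\end{untheorem}

Two constructions lie behind this result. \emph{Sucking} turns a bounded fibration into an approximate fibration, and \emph{wrapping up} makes it periodic. Hughes and Khan \cite[Theorem 1.1]{HK} stated the analogue for free actions of the infinite dihedral group $D_\infty=\Z\rtimes C_2$. They proved the sucking half. They retracted the wrapping-up half in \cite{HKe}, because the translation they constructed was not shown to satisfy the dihedral relation, and we know of no later proof. We treat the general question:

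\begin{quote}
\emph{Which finitely dominated manifolds carry a cocompact, proper action of a given crystallographic group, and can this be decided from the point group alone?}
\end{quote}

Throughout, $\Gamma$ is a group with a normal subgroup $L\cong\Z^n$ of finite index, $n\ge1$. Put $G=\Gamma/L$, and give $V=L\otimes\R$ a $G$-invariant inner product. Since $H^2(G;V)=0$, the translation action of $L$ on $V$ extends to an isometric action of $\Gamma$ whose linear parts are given by $G$. The crystallographic groups are those for which $G$ acts faithfully, but we do not assume this. If $\Gamma=L\rtimes G$ \emph{splits}, we take the origin to be fixed by $G$.

Suppose a group acts on spaces $W$ and $B$. We call the action on $W$ \emph{admissible over $B$} if every element $g\ne1$ that has a fixed point in $W$ has only isolated fixed points in $B$. The base is $V$, or a torus covered by $V$, unless another is named. Free actions are admissible. If $G$ acts freely on $V\setminus\{0\}$, as it does for $D_\infty$, then all $G$-actions and all proper $\Gamma$-actions are admissible. We abbreviate ``manifold approximate fibration'' to MAF.

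\begin{theorem}[Main Theorem]\label{thm:main}
Let $W$ be a connected topological manifold of dimension $>4$. Consider the following statements.
\begin{enumerate}
\item $W$ is finitely dominated and has a cocompact, proper, admissible $\Gamma$-action.
\item $W$ has an admissible $G$-action and a proper $G$-bounded fibration $W\to V$.
\item $W$ has an admissible $G$-action and a $G$-MAF $W\to V$.
\item $W$ has an admissible $\Gamma$-action and a $\Gamma$-MAF $W\to V$.
\item For every $\nu\ge1$, there is a closed, admissible $\Gamma/\nu L$-manifold $M$ with a $\Gamma/\nu L$-MAF $M\to V/\nu L$ whose induced cover $\overline M$ is homeomorphic to $W$.
\end{enumerate}
Then
\[
(2)\Longleftrightarrow(3)\To(1)\Longleftrightarrow(4)\Longleftrightarrow(5).
\]
If $\Gamma$ splits, then all five statements are equivalent, and every $G$-action as in $(2)$ extends to a $\Gamma$-action as in $(4)$. The theorem remains true with ``free'' in place of ``admissible'' throughout.
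\end{theorem}

The free version for $\Gamma=D_\infty$ is the statement in \cite{HK}. The admissible version for $D_\infty$ puts no condition on the involution, not even local linearity. In higher rank, statement (3) does not involve the lattice, so for split groups (1) depends only on the real representation $V$. For instance, a finitely dominated manifold of dimension $>4$ has a cocompact, free, proper action of the wallpaper group $p3m1$ if and only if it has one of $p31m$.

The proof is assembled from the later sections as follows.

\begin{proof}
The equivalence of (4) and (5) is Remark~\ref{rem:covers}. Assume (4). A proper $\Gamma$-map to $V$ forces the action to be proper and cocompact. An approximate lift of the radial contraction of $V$ deforms $W$ into a compact subset, so $W$ is finitely dominated. Thus $(4)\To(1)$. The implication $(1)\To(4)$ is Corollary~\ref{cor:virtual}. The implication $(2)\To(4)$ and the assertion about extensions are Theorem~\ref{thm:wrap}. Clearly $(3)\To(2)$. If $\Gamma$ splits, restriction to $G$ gives $(4)\To(3)$. Finally, (2) and (3) involve only $G$ and $V$, so their equivalence for $L\rtimes G$ gives it in general.
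\end{proof}

It is natural to ask whether the hypothesis on fixed points can be removed altogether. The next result, proved in Section~\ref{sec:examples}, determines when this is possible.

\begin{theorem}\label{thm:sharp}
Let $\Gamma=L\rtimes G$. The following are equivalent.
\begin{enumerate}
\item $G$ acts freely on $V\setminus\{0\}$.
\item Whenever $W\to V$ is a $G$-MAF, with $W$ connected and of dimension $>4$, the $G$-action on $W$ extends to a cocompact, proper $\Gamma$-action.
\end{enumerate}
\end{theorem}

The same section shows that (2) of Theorem~\ref{thm:sharp} can fail for smooth actions, and that the five statements of the Main Theorem need not be equivalent if $\Gamma$ does not split.

Our principal tool is the following result, proved in Section~\ref{sec:sucking}.

\begin{theorem}[Equivariant Sucking]\label{thm:suck}
Let $G$ be a finite group, let $B$ be a compact $G$-polyhedron with an invariant metric, and let $m>4$. For every $\epsilon>0$ there exists $\delta>0$ with the following property. If $M$ is a closed $m$-manifold with a $G$-action that is admissible over $B$, then every $G$-$\delta$-fibration $M\to B$ is $\epsilon$-close to a $G$-approximate fibration.
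\end{theorem}

For $G=1$ this is Chapman's theorem. The orthogonal sucking theorem \cite[Theorem 1.4]{HK} has base $\R^n$ and assumes that $G$ acts freely on $S^{n-1}$, so that the base has one singular point. Here the singular set of the base is arbitrary. In place of Chapman's induction over handles, we cubulate $B$ and improve the control in one coordinate at a time. Each step uses a one-variable form of his torus and scaling tricks, followed by a crush as in \cite{HK}.

For $G=1$, the Main Theorem follows from \cite{Ch} and the classification of MAFs by Hughes--Taylor--Williams \cite{HTW}. Our wrapping up avoids parametrized results. We immerse a punctured torus equivariantly in $V$, after Kirby \cite{Ki}, and fill the punctures by repeated twist-gluing, after Siebenmann \cite{Si}. Chapman's methods were extended to locally linear actions with codimension three gaps by Steinberger--West \cite{SW}, and to stratified spaces by Hughes \cite{Hu}. The obstructions to approximately fibering a given map of closed manifolds are studied in \cite{FLS}; they do not arise here, because we may pass to a subgroup of finite index.

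We do not treat dimensions $\le4$. The dimension hypothesis enters only through Proposition~\ref{prop:engulf}.

\section{Preliminary notions}

This section fixes terminology and records two elementary properties of $\delta$-fibrations. Manifolds are separable, metrizable and without boundary. Actions are only assumed to be continuous, and ``proper'' means properly discontinuous. Base spaces carry invariant metrics, and $A^r$ is the closed $r$-neighborhood of $A$. The \emph{part of $p$ over $A$} is the map $p^{-1}(A)\to A$.

\subsection{Equivariant lifting problems}

\begin{definition}
Let $p\colon M\to B$ be a $\Pi$-map, where $\Pi$ is a group, and let $A\subseteq B$ be invariant. Then $p$ is a \textbf{$\Pi$-$\delta$-fibration over $A$} if there is a $\Pi$-map $\Lambda$ that assigns, to each $z\in M$ and each path $\omega\colon[0,1]\to A$ starting at $p(z)$, a path $\Lambda(z,\omega)$ in $M$ starting at $z$, such that
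\[
d\bigl(p\Lambda(z,\omega)(s),\omega(s)\bigr)\le\delta\quad\text{for all }s.
\]
We omit ``over $A$'' if $A=B$. The map is a \textbf{$\Pi$-bounded fibration} if this holds for some $\delta$, and a \textbf{$\Pi$-approximate fibration} if it holds for all $\delta>0$. A \textbf{$\Pi$-MAF} is a proper $\Pi$-approximate fibration between manifolds.
\end{definition}

This is the lifting property of \cite{CD,HK} for all $\Pi$-spaces, tested on the universal example. We always arrange that constant paths have constant lifts. To do so, put $u=\min(1,\operatorname{diam}\omega)$ and $\omega^*(s)=\omega(\min(1,s/u))$, with $\omega^*=\omega$ if $u=0$, and use the lift $s\mapsto\Lambda(z,\omega^*)(us)$.

\begin{remark}\label{rem:covers}
Let $T=V/L$. A $G$-map $q\colon M\to T$ from a closed manifold induces a proper $\Gamma$-map $\bar q\colon\overline M=M\times_TV\to V$. Every proper $\Gamma$-map from a manifold $W$ to $V$ arises in this way, with $M=W/L$. One action is admissible, or free, if and only if the other is. Let $\delta$ be less than the injectivity radius of $T$. By unique path lifting, $q$ is a $G$-$\delta$-fibration if and only if $\bar q$ is a $\Gamma$-$\delta$-fibration. Moreover, a $G$-map $\delta$-close to $q$ lifts to a $\Gamma$-map $\delta$-close to $\bar q$. The same holds with $\nu L$ in place of $L$.
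\end{remark}

\subsection{Perturbing and piecing}

We say that $B$ has \emph{short paths up to distance $r$} if, whenever $d(y,y')\le r$, there is a path $u\mapsto[y,y']_u$ from $y$ to $y'$ that stays within $d(y,y')$ of both endpoints and depends continuously and equivariantly on them. Geodesics serve in a closed Riemannian $G$-manifold. Compare the next lemma with \cite[\S5]{HK}.

\begin{lemma}\label{lem:local}
Suppose $B$ has short paths up to distance $4\delta$. Let $p\colon M\to B$ be a $G$-map, and let $A,A_1,A_2\subseteq B$ be invariant.
\begin{enumerate}
\item If $p$ is a $G$-$\delta$-fibration over $A^{2\delta}$, then every $G$-map $p'$ that is $\delta$-close to $p$ is a $G$-$4\delta$-fibration over $A$.
\item If $B=A_1\cup A_2$ and $p$ is a $G$-$\delta$-fibration over each $A_i^{5\delta}$, then $p$ is a $G$-$5\delta$-fibration.
\end{enumerate}
\end{lemma}

\begin{proof}
For a path $\omega$, let $\eta=\eta(\omega)\in(0,1]$ be the unique solution of
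\[
\sup_{|s-s'|\le\eta}d(\omega(s),\omega(s'))+\delta\eta=\delta.
\]
It is a continuous, invariant function of $\omega$.

(1) Suppose $\omega(0)=p'(z)$. For $s\le\eta$, replace $\omega(s)$ by $[p(z),\omega(s)]_{s/\eta}$. The new path starts at $p(z)$ and is $2\delta$-close to $\omega$. Its lift for $p$ is the required lift for $p'$.

(2) Put $\phi_i(y)=\max(0,1-d(y,A_i)/\delta)$. For $d(pz,y)\le4\delta$, let $\rho_i(z,y)$ be the endpoint of the lift, starting at $z$, of the path $u\mapsto[pz,y]_{u\phi_i(y)}$. We use the lifting function over $A_i^{5\delta}$, and put $\rho_i(z,y)=z$ if $\phi_i(y)=0$. The distance from $p\rho_i(z,y)$ to $y$ is at most $d(pz,y)+\delta$, and it is at most $\delta$ if $y\in A_i$. Hence, for $d(pz,y)\le3\delta$, the $G$-map $\rho(z,y)=\rho_2(\rho_1(z,y),y)$ satisfies
\[
\rho(z,pz)=z,\qquad d(p\rho(z,y),y)\le2\delta.
\]
Define a lift of $\omega$ inductively by $\tilde\omega(0)=z$ and
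\[
\tilde\omega(s)=\rho\bigl(z_i,[pz_i,\omega(s)]_u\bigr),\qquad z_i=\tilde\omega(i\eta),\quad s=(i+u)\eta,\quad 0\le u\le1.
\]
The error is at most $2\delta$ at the times $i\eta$, and at most $5\delta$ in between.
\end{proof}

\subsection{Cubical complexes}

Let $\cV=\cV_1\sqcup\dots\sqcup\cV_k$ be a disjoint union of finite $G$-sets; the elements of $\cV_i$ have \emph{color} $i$. A \emph{cubical complex} is an invariant union of faces $B\subseteq[0,1]^{\cV}$ in which every point has at most one nonzero coordinate of each color. Every compact $G$-polyhedron is $G$-homeomorphic to one: color the vertices of a barycentric subdivision by dimension, and divide the barycentric coordinates of each point by their maximum. Define
\[
x_i(y)=\max_{v\in\cV_i}y_v,\qquad d_i(y,y')=\max_{v\in\cV_i}|y_v-y'_v|,\qquad d=\max_id_i.
\]
The functions $x_i$ are invariant. For each color $j$ there is an equivariant product structure
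\[
\{0<x_j<1\}=\Sigma\times(0,1),
\]
whose second coordinate is $x_j$. Here $\Sigma$ is the cubical complex obtained by raising the nonzero coordinate of color $j$ to $1$.

Fix a map $\chi\colon[0,1]\to[0,1]$ equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac34,1]$. For $d(y,y')\le\frac14$, put
\[
w_v=\min(y_v,y'_v)+\chi\bigl(\tfrac12(y_v+y_v')\bigr)\,|y_v-y'_v|.
\]
The point $w$ lies in the smallest face containing $y$, and in the smallest face containing $y'$. Let $[y,y']$ be the broken line from $y$ through $w$ to $y'$. Each of its coordinates stays between those of $y$ and $y'$.

Given positive \emph{weights} $a=(a_1,\dots,a_k)$, put $d_a=\max_i d_i/a_i$. An \emph{$a$-fibration} is a $G$-$1$-fibration for the metric $d_a$, and two maps are \emph{$a$-close} if they are $1$-close for $d_a$. On $\Sigma\times\R$ we use weights $(a,\zeta)$, where $\zeta$ is the weight of $\R$, and we write ``over $J$'' for ``over $\Sigma\times J$''. The paths above are short paths for all these metrics. Thus Lemma~\ref{lem:local} applies, with the same numerical constants, whenever the weights are small.

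\section{Engulfing along a line}

\emph{In this section $m>4$ is fixed. All isotopies start at the identity.}

Chapman \cite[\S3]{Ch} proves engulfing results for $\delta$-fibrations over a product with $\R$. The maps of orbit spaces that we meet are not $\delta$-fibrations, since the homotopy type of the fiber jumps along the singular set. We therefore derive a version that requires lifts only in the direction of $\R$.

\subsection{Vertical engulfing}

We quote the topological engulfing theorem of Newman \cite{Ne} in its form for nested open sets; see Siebenmann--Guillou--H\"ahl \cite[\S2]{SGH} and \cite[\S3]{Ch}.

\begin{theorem}\label{thm:engulf}
There is an integer $r=r(m)$ with the following property. Let $\Omega_0\subseteq\dots\subseteq\Omega_r$ and $U_0\subseteq\dots\subseteq U_r$ be open subsets of an $m$-manifold, with $U_i\subseteq\Omega_i$. Suppose that each inclusion $\Omega_i\to\Omega_{i+1}$ is homotopic rel $U_i$ to a map into $U_{i+1}$. Let $P\subseteq\Omega_0$ be a locally tame polyhedron of dimension $\le m-3$, closed in $\Omega_r$, with $P\setminus U_0$ compact. Then a compactly supported isotopy of $\Omega_r$ carries $P$ into $U_r$.
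\end{theorem}

Let $N$ be an $m$-manifold, and let $(b,t)\colon N\to\R^k\times\R$ be a map, where the target has the supremum norm. Let $J$ be a compact interval. We say that there are \emph{vertical lifts over $J$} if $t^{-1}(J)$ is compact and one can assign continuously, to each $(z,u)\in t^{-1}(J)\times J$, a path in $N$ starting at $z$ such that:
\begin{itemize}
\item the path is constant if $u=t(z)$;
\item its image under $(b,t)$ stays within $1$ of the segment from $(b(z),t(z))$ to $(b(z),u)$, and ends within $1$ of $(b(z),u)$.
\end{itemize}

\begin{proposition}\label{prop:engulf}
There is a constant $c_0=c_0(m,k)$ with the following property. If $\alpha\le\beta$ and there are vertical lifts over $J=[\alpha-c_0,\beta+c_0]$, then an isotopy of $N$, supported in $t^{-1}(J)$ and changing $b$ by at most $c_0$, carries $\{t\le\beta\}$ into $\{t<\alpha\}$.
\end{proposition}

\begin{proof}
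First, we find a constant $c_1$ for which the same statement holds with $\{t\le\beta\}$ replaced by any compact, locally tame polyhedron $P\subseteq\{t\le\beta\}$ of dimension $\le m-3$.

Vertical lifts survive if $t$ is composed with a $1$-Lipschitz homeomorphism of $\R$. Compressing $[\alpha,\beta]$ and translating, we may therefore assume that $\alpha=3r2^k$ and $\beta<\ell:=\alpha+1$. Put $S=3(\ell+2)$. Tile $\R^k$ by cubes of side $S$, and sort them into $2^k$ classes so that two cubes of the same class are at distance $\ge S$. Let $f_j\colon\R^k\to\R$ be the minimum of $\ell$ and the distance to the cubes of the first $j$ classes. These functions are $1$-Lipschitz and decrease from $f_0=\ell$ to $f_{2^k}=0$. We move $P$ successively into the sets $\{t<f_j(b)+3rj\}$.

Suppose this has been done for $j-1$, and put $e=3r(j-1)$. For each cube $Q$ of class $j$, define
\begin{gather*}
O=\{\dist(b,Q)<S/3,\ t>e-2\},\\
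\Omega_i=O\cap\{t<f_{j-1}(b)+e+3i\},\qquad U_i=O\cap\{t<f_j(b)+e+3i\}.
\end{gather*}
Move $z\in\Omega_i$ along its vertical lift to the level $\min(t(z),f_j(bz)+e+3i)$. This fixes $U_i$. A point of $\Omega_i\setminus U_i$ has $\dist(b,Q)<\ell$, so its path stays in $\Omega_{i+1}$ and ends in $U_{i+1}$. The set $P\cap O$ lies in $\Omega_0$ and is closed in $\Omega_r$, and
\[
(P\cap O)\setminus U_0=P\cap\{\dist(b,Q)\le\ell,\ t\ge f_j(b)+e\}
\]
is compact. So Theorem~\ref{thm:engulf} pushes $P\cap O$ into $U_r$. The sets $O$ are disjoint, only finitely many pushes are needed, and the points of $P$ outside these sets already satisfy the new inequality. This completes the induction. Each stage changes $b$ by less than $2S$ and is supported in $\{-2<t<\ell+\alpha\}$. Thus $c_1=2^{k+1}S$ suffices.

Second, we pass from polyhedra to the whole set. Put $c_2=c_1+2$, $w=(m+1)c_2$ and $c_0=2w$. By dimension theory, the compact set $Z=t^{-1}[\alpha-w,\beta+w]$ is a union of compact sets $F_0,\dots,F_m$, each having a neighborhood homeomorphic to an open subset of $\R^m$. Put $\alpha_i=\alpha-w+ic_2$ and $\beta_i=\beta+w-ic_2$. For $0\le i\le m+1$ we construct homeomorphisms $f,g$ with
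\begin{equation}\label{eq:cover}
(N\setminus Z)\cup F_0\cup\dots\cup F_{i-1}\subseteq\{tf<\alpha_i\}\cup\{tg>\beta_i\}.
\end{equation}
They will be the ends of isotopies that are supported in $t^{-1}[\alpha-w-ic_2,\beta+w+ic_2]$ and change $b$ by at most $ic_2$. For $i=0$ take the identity.

Given $f,g$ at stage $i$, choose a finite complex $K$ in the Euclidean neighborhood of $F_i$, with $F_i\subseteq K\subseteq t^{-1}(\alpha-w-1,\beta+w+1)$. Choose it so that $b$ and $tf$ vary by less than $1$ on each simplex, and so that no simplex meets both $F_i$ and the frontier of $K$. Let $P$ be its $(m-3)$-skeleton and $P'$ the dual skeleton, of dimension $\le2\le m-3$.

By the first step, push $f(P)$ into $\{t<\alpha_i+1+c_1\}$, keeping $\{t\le\alpha_i+1\}$ fixed. Let $f'$ be $f$ followed by this push. Treat $g(P')$ in the same way, using $-t$. Then
\[
U:=\{tf'<\alpha_{i+1}\}\supseteq P\cup\{tf\le\alpha_i+1\},\qquad
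U':=\{tg'>\beta_{i+1}\}\supseteq P'\cup\{tg>\beta_i\}.
\]
Apply Stallings's stretch \cite{St} along the join lines from $P$ to $P'$, damped out near the frontier of $K$. It is an isotopy, supported in $K$ and preserving each simplex, whose end $\sigma$ satisfies $F_i\subseteq\sigma(U)\cup U'$. Since $\sigma$ changes $tf$ by less than $1$, we also have $\{tf<\alpha_i\}\subseteq\sigma(U)$. Thus $f'\sigma^{-1}$ and $g'$ satisfy \eqref{eq:cover} at stage $i+1$.

At the last stage $N=\{tf<\alpha\}\cup\{tg>\beta\}$, so $fg^{-1}$ carries $\{t\le\beta\}$ into $\{t<\alpha\}$.
\end{proof}

\subsection{Covering translations and dilations}

For the rest of this section, $\Sigma$ is a cubical complex with $k$ colors, $N$ is a free $G$-manifold of dimension $m$, and $p=(b,t)\colon N\to\Sigma\times\R$ is a $G$-map. We assume that $p$ is an $(a,\zeta)$-fibration over a compact interval $J$ and that $t^{-1}(J)$ is compact. The letter $c$ denotes constants that depend only on $m$ and $k$.

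The next lemma uses the familiar device of stacking engulfing moves. What matters later is that its bounds do not depend on the slope of $\theta$.

\begin{lemma}\label{lem:stack}
Let $\alpha<\beta$, and let $\pi\colon\R\to[\alpha,\beta]$ be the nearest-point retraction. Let $\theta\colon\R\to\R$ be affine, of slope $\ge1$, with $\theta(\alpha)\ge\alpha$. If $J\supseteq[\alpha-c\zeta,\theta(\beta+c\zeta)]$, then there is a $G$-homeomorphism $h$ of $N$ with
\[
d_a(bh,b)\le c\bigl(1+(\beta-\alpha)/\zeta\bigr),\qquad |\pi\theta^{-1}th-\pi t|\le c\zeta.
\]
\end{lemma}

\begin{proof}
The functions $x_ib/a_i$ and $t/\zeta$ descend to the manifold $N/G$. Lifting the segments $\{y\}\times[u,u']$ shows that they have vertical lifts. An isotopy given by Proposition~\ref{prop:engulf} lifts to a $G$-isotopy of $N$. Along any track, either $x_ib$ never vanishes, and then the same coordinate of color $i$ is nonzero throughout, or $x_ib\le2c_0a_i$ throughout. Hence the lifted isotopy changes $b$ by at most $2c_0$ in the metric $d_a$.

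Put $t_i=\alpha+(i-1)c_0\zeta$ and $u_i=\theta(t_i)$, and let $l$ be least with $t_l\ge\beta$. For $1\le i\le l$, we obtain a $G$-homeomorphism $h_i$, supported in $\{t_{i-1}\le t\le u_{i+1}\}$, with $h_i\{t<t_i\}\supseteq\{t\le u_i\}$. Let $h=h_1\circ\dots\circ h_l$. The $h_j$ with $j>i$ fix $\{t<t_i\}$, and those with $j<i$ are supported in $\{t\le u_i\}$. Therefore
\[
\{t\le u_i\}\subseteq h\{t<t_i\}\subseteq\{t\le u_{i+1}\}\qquad(1\le i\le l).
\]
This gives $|\pi\theta^{-1}th-\pi t|\le2c_0\zeta$. Also $d_a(bh,b)\le2c_0l$.
\end{proof}

The following is a controlled form of twist-gluing.

\begin{lemma}\label{lem:copy}
Let $I$ be a compact interval and $I'=I+\tau$, where $\tau>0$. Let $e>0$, and suppose $J$ contains $I^{2e}\cup(I')^{2e}$ and $c\zeta<e$. There is a constant $C$, depending only on $m,k,I,e,\zeta$, such that the following holds if all $a_i\le1/(4C)$. The map $p$ is $(Ca,c\zeta)$-close to a $G$-map $p'$ such that:
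\begin{enumerate}
\item $p$ and $p'$ have the same part over the complement of $(I')^e$;
\item the part of $p'$ over $I'$ is $G$-isomorphic, covering the translation by $\tau$, to the part of $p$ over $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:stack} to the translation by $\tau$, with $[\alpha,\beta]=I^e$. We may assume that the error in $t$ is less than $e/8$. Put $p^h=(bh^{-1},th^{-1}+\tau)$. At any point where the $\R$-coordinate of either $p$ or $p^h$ lies in $(I')^{e/2}$, these two maps are $(Ca,c\zeta)$-close. Choose a function $\phi\colon\R\to[0,1]$ equal to $1$ on $(I')^{e/4}$ and supported in $(I')^{e/2}$. Let $p'=[p,p^h]_{\phi(t)}$, interpreted as $p$ where $\phi(t)=0$. Then (1) holds. The maps $p'$ and $p^h$ have the same part over $I'$, so $h$ gives the isomorphism in (2).
\end{proof}

\section{Equivariant sucking over polyhedra}\label{sec:sucking}

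\emph{In this section $B$ is a cubical complex with $k$ colors, and $M$ is a closed $G$-manifold of dimension $m>4$ that is admissible over $B$.}

We prove Theorem~\ref{thm:suck} at the end of the section. The main step makes one weight arbitrarily small, at the cost of a fixed factor in the others.

\begin{lemma}\label{lem:sharpen}
For every $\epsilon>0$ there exist $\delta>0$ and $C\ge1$, depending only on $m,k,\epsilon$, with the following property. Let $p\colon M\to B$ be an $a$-fibration with all $a_i\le\delta$. For every color $j$ and every $\mu>0$, the map $p$ is $\epsilon$-close to an $a'$-fibration, where $a'_j=\mu$ and $a'_i=Ca_i$ for $i\ne j$.
\end{lemma}

\begin{proof}
Put $\eta=\min(\epsilon,1)/100$. Below, $c$ stands for finitely many constants that depend only on $m,k$. Choose $\zeta$ so that always $c\zeta<\eta/100$. The letter $C$ stands for finitely many constants that may also depend on $\eta$ and $\zeta$. Choose $\delta\le\zeta$ so that always $C\delta<\eta$.

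Write $\{0<x_j<1\}=\Sigma\times(0,1)$. On $B$, the weights $(Ca,c\zeta)$ will mean $c\zeta$ in color $j$ and $Ca_i$ in every other color. Let $N=p^{-1}(\Sigma\times(0,1))$ and $t=x_jp$. An element that fixes a point of $N$ fixes a segment in $B$. So $G$ acts freely on $N$, by admissibility.

First, we make $N$ periodic. Apply Lemma~\ref{lem:copy} with
\[
I=[\eta,2\eta],\quad I'=[1-2\eta,1-\eta],\quad e=\eta/4,\quad J=[\eta/2,1-\eta/2].
\]
By Lemma~\ref{lem:local}(1), the resulting map $p_1$ is a $(Ca,c\zeta)$-fibration over $[\eta,1-\eta]$. Take copies of its part over $(\eta,1-\eta)$, translated by all multiples of $1-3\eta$, and glue consecutive copies by Lemma~\ref{lem:copy}(2). We obtain a free $G$-manifold $\hat N$ and a proper $G$-map
\[
\hat p=(\hat b,\hat t)\colon\hat N\longrightarrow\Sigma\times\R
\]
that has the same part as $p$ over $(\eta,1-3\eta)$. Apply Lemma~\ref{lem:local}(2) to the unions of the even and of the odd translates of $\Sigma\times[\frac32\eta,1-\frac32\eta]$. It shows that $\hat p$ is a $(Ca,c\zeta)$-fibration.

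Second, we rescale. Let $\lambda\ge1$. Apply Lemma~\ref{lem:stack} to $\hat p$, with $\theta(u)=\lambda u$ and $[\alpha,\beta]=[0,1]$, and put
\[
p_2=(\hat bh,\ \lambda^{-1}\hat th).
\]
Since $h$ is a $G$-homeomorphism, $p_2$ is a $(Ca,c\zeta/\lambda)$-fibration. At any point where the $\R$-coordinate of either $p_2$ or $\hat p$ lies in $[\eta,1-\eta]$, these two maps are $(Ca,c\zeta)$-close. None of the constants depends on $\lambda$.

Third, we splice $p_2$ into $p$. Choose a function $\phi\colon[0,1]\to[0,1]$ equal to $1$ on $[3\eta,1-5\eta]$ and supported in $[2\eta,1-4\eta]$. Define $p_3\colon M\to B$ by $p_3=[p,p_2]_{\phi(t)}$. It is $(Ca,c\zeta)$-close to $p$, so it is a $(Ca,c\zeta)$-fibration by Lemma~\ref{lem:local}(1). It has the same part as $p_2$ over $[4\eta,1-6\eta]$, so it is a $(Ca,c\zeta/\lambda)$-fibration over $[5\eta,1-7\eta]$. We call the two lifting functions \emph{coarse} and \emph{fine}.

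Fourth, we compress the region where only coarse lifts are available. Let $\kappa$ be the increasing homeomorphism of $[0,1]$ that has slope $\min(1,\mu)$ on $[0,8\eta]$ and on $[1-10\eta,1]$ and is affine in between. It is $2$-Lipschitz and $10\eta$-close to the identity. Applying it to all coordinates of color $j$ gives a $G$-homeomorphism $\kappa$ of $B$. Then $p'=\kappa p_3$ is $\epsilon$-close to $p$.

It remains to lift a path $\omega$ that starts at $p'(z)$. Put $\omega_0=\kappa^{-1}\omega$, and let $\gamma$ be its coarse lift from $z$. Choose $\psi\colon[0,1]\to[0,1]$ equal to $1$ on $[7\eta,1-9\eta]$ and supported in $[6\eta,1-8\eta]$, and put $\psi_s=\psi(x_j\omega_0(s))$. Let $\gamma'(s)$ be the endpoint of the fine lift, starting at $\gamma(s)$, of the path
\[
u\longmapsto[p_3\gamma(s),\omega_0(s)]_{u\psi_s},
\]
with $\gamma'(s)=\gamma(s)$ if $\psi_s=0$. This is continuous and equivariant in all the data, and $\gamma'(0)=z$. The path $p_3\gamma'$ is $(Ca,c\zeta)$-close to $\omega_0$.

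If $\psi_s=1$, the error in color $j$ is at most $c\zeta/\lambda$. After applying $\kappa$ it is at most $2c\zeta/\lambda$, which is less than $\mu$ for large $\lambda$. If $\psi_s<1$, then for each $v\in\cV_j$ the $v$-coordinates of $p_3\gamma'(s)$ and $\omega_0(s)$ lie together in $[0,8\eta]$ or together in $[1-10\eta,1]$. So the error after applying $\kappa$ is again at most $\mu$. Thus $p'$ is an $a'$-fibration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suck}]
By compactness we may assume that $B$ is cubical, with the metric $d$. Given $\epsilon$, take $\delta$ and $C$ from Lemma~\ref{lem:sharpen} for $\epsilon/k$, and put $\delta(\epsilon)=\delta/C^k$. Let $p$ be a $G$-$\delta(\epsilon)$-fibration, and let $\mu>0$. Apply the lemma to the colors $1,\dots,k$ in turn, each time asking for the new weight $\min(\delta,\mu)/C^k$. All weights stay at most $\delta$, and at the end they are all at most $\mu$. Hence $p$ is $\epsilon$-close to a $G$-$\mu$-fibration, for every $\mu>0$.

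Now put $\epsilon_i=2^{-i}\epsilon$ and $\delta_i=\min(\epsilon_i,\delta(\epsilon_i))$ for $i\ge1$. Starting from a $G$-$\delta_1$-fibration $p_1$, we obtain $G$-$\delta_i$-fibrations $p_i$ with $d(p_i,p_{i+1})\le\epsilon_i$. They converge uniformly to a $G$-map that is $\epsilon$-close to $p_1$. By Lemma~\ref{lem:local}(1), the limit is a $G$-approximate fibration.
\end{proof}

\section{Bounded fibrations from proper actions}

The next result extends the sliding domination argument of \cite[Propositions 17.13 and 17.14]{HR} and \cite[\S7]{HK}. It holds in all dimensions.

\begin{proposition}\label{prop:unwrap}
Let $W$ be a finitely dominated manifold with a cocompact, proper, admissible $\Gamma$-action. Then there is a proper $\Gamma$-bounded fibration $p\colon W\to V$.
\end{proposition}

\begin{proof}
Choose a compactly supported function $\phi\ge0$ on $W$ with $\sum_\gamma\phi(\gamma^{-1}w)=1$. Then $p(w)=\sum_\gamma\phi(\gamma^{-1}w)\,\gamma(0)$ is a proper $\Gamma$-map. It suffices to find a $\Gamma$-map $\rho\colon W\times V\to W$ such that $\rho(w,pw)=w$ and $|p\rho(w,v)-v|$ is bounded. Indeed, $s\mapsto\rho(w,\omega(s))$ is then the required lift of $\omega$.

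By finite domination, there is a homotopy $D_s\colon W\to W$ from the identity such that $pD_1$ is bounded. Choose $R$ so that $|pD_1|\le R$ and the translates of the open $R$-ball about $0$ cover $V$.

By admissibility, $\Gamma$ acts freely on $Z=\{(w,v)\mid v\ne pw\}$. So $Z/\Gamma$ is a manifold. By dimension theory, it is covered by finitely many open sets, each of which is a disjoint union of open sets admitting sections into $\{|v|<R\}$. This gives invariant open sets $O_1,\dots,O_l$ covering $Z$, and locally constant $\Gamma$-maps $\gamma_i\colon O_i\to\Gamma$ with $|\gamma_i(w,v)^{-1}v|<R$. Choose invariant functions $\phi_i\colon W\times V\to[0,1]$, supported in $O_i$, with $\max_i\phi_i=1$ wherever $|pw-v|\ge1$. Put
\[
w_0=w,\qquad w_i=\gamma_iD_{\phi_i}(\gamma_i^{-1}w_{i-1}),\qquad\rho(w,v)=w_l.
\]
Here $\gamma_i$ and $\phi_i$ are evaluated at $(w,v)$, and $w_i=w_{i-1}$ off $O_i$. The map $\rho$ is continuous and equivariant, and $\rho(w,pw)=w$.

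If $\phi_i=1$, then $|pw_i-v|\le2R$. If $|pw_{i-1}-v|\le r$, then $\gamma_i^{-1}w_{i-1}$ lies in the compact set $\{|p|\le r+R\}$, so $|pw_i-v|$ is bounded in terms of $r$ alone. Since either $|pw_0-v|<1$ or some $\phi_i$ equals $1$, it follows that $|pw_l-v|$ is bounded.
\end{proof}

\begin{corollary}\label{cor:virtual}
Suppose in addition that $\dim W>4$. Then there is an isomorphism $\sigma$ from $\Gamma$ onto a subgroup of finite index such that, for the action through $\sigma$, there is a $\Gamma$-MAF $W\to V$. This action is admissible, and it is free if the given one is.
\end{corollary}

\begin{proof}
The map $\gamma\mapsto\gamma(0)$ defines a class in $H^1(G;V/L)$, which is killed by $|G|$. After moving the origin, we may therefore assume that $|G|\gamma(0)\in L$ for all $\gamma$. For a positive integer $\nu\equiv1\pmod{|G|}$, let $\sigma(\gamma)$ be the product of the translation $(\nu-1)\gamma(0)\in L$ with $\gamma$. The cocycle identity shows that $\sigma$ is a homomorphism. It is multiplication by $\nu$ on $L$ and the identity on $G$, so it is injective with image of finite index. Also
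\[
\sigma(\gamma)(\nu v)=\nu\,\gamma(v).
\]
Hence the action through $\sigma$ is admissible, and $p/\nu$ is equivariant for it. If $p$ is a $\Gamma$-$K$-fibration, then $p/\nu$ is a $\Gamma$-$(K/\nu)$-fibration. For large $\nu$, Theorem~\ref{thm:suck} applies to the induced map $W/\sigma(L)\to V/L$, which is a $G$-polyhedron by \cite{Il}. Remark~\ref{rem:covers} completes the proof.
\end{proof}

\section{Crystallographic wrapping up}

\emph{In this section $m>4$ is fixed.}

The main result is the following; its proof comes after two preparatory steps.

\begin{theorem}\label{thm:wrap}
Let $W$ be an admissible $G$-manifold of dimension $m$, and let $p\colon W\to V$ be a proper $G$-bounded fibration. Then there are an admissible $\Gamma$-action on $W$ and a $\Gamma$-MAF $W\to V$. The $\Gamma$-action is free if the $G$-action is, and it extends the $G$-action if $\Gamma$ splits.
\end{theorem}

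\subsection{Fibrations over framed manifolds}

We use the following case of Bierstone's equivariant Gromov theory \cite{Bi}. The \emph{strata} of a smooth $G$-manifold $A$ are the sets $\{y\in A\mid G_y=H\}$.

\begin{theorem}[Bierstone]\label{thm:bierstone}
Let $A$ be a smooth $G$-manifold of the same dimension as $V$, in which every component of every stratum has noncompact closure. Then taking differentials gives a bijection from the regular $G$-homotopy classes of $G$-immersions $A\to V$ to the $G$-homotopy classes of $G$-bundle isomorphisms $TA\to A\times V$.
\end{theorem}

\begin{proposition}\label{prop:framed}
Let $B$ be a closed Riemannian $G$-manifold with a $G$-bundle isomorphism $\tau\colon TB\to B\times V$, and let $x\in B$. There is a ball $D\subset V$ about $0$, identified by $\exp_x\tau_x^{-1}$ with a neighborhood of $x$, such that for every $\epsilon>0$ there exists $\delta>0$ with the following property.

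Let $p\colon W\to V$ be a proper $G$-$\delta$-fibration from an admissible $m$-manifold. Then there is a $G$-$\epsilon$-fibration $q\colon M\to B$ from a closed $m$-manifold whose part over $D$ is $G_x$-isomorphic to the part of $p$ over $D$. The action on $M$ is admissible over $B$, and it is free if the action on $W$ is.
\end{proposition}

\begin{proof}
First, we choose some immersions, independently of $p$ and $\epsilon$. Let $P\subset B$ be a finite invariant set that contains $x$ and meets every component of every stratum. Let $B_0$ be a union of small disjoint open balls of equal radius about the points of $P$. Write $B_0\setminus P=\Sigma\times\R$, where $\Sigma$ is a union of spheres and $P$ lies at the end $-\infty$. Take $D$ inside $P\cup\Sigma\times(-\infty,-2)$. By \cite{Il}, we may regard $\Sigma$ as a cubical complex when convenient.

Define a $G$-immersion $f_0\colon B_0\to V$ by $f_0(\exp_yv)=\tau_y(v)$ for $y\in P$. Its differential is $G$-homotopic to $\tau$. Both $B\setminus P$ and $\Sigma\times\R$ satisfy the hypothesis of Theorem~\ref{thm:bierstone}. So there is a $G$-immersion $f_1\colon B\setminus P\to V$ with differential $G$-homotopic to $\tau$, and the restrictions of $f_0$ and $f_1$ are joined by a regular $G$-homotopy $f_s\colon\Sigma\times\R\to V$.

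Let $\chi(t)$ be a smooth function with values in $[0,1]$, equal to $0$ for $t\le-1$ and to $1$ for $t\ge1$. For a sufficiently fine partition $0=s_0<\dots<s_l=1$, the maps
\[
F_i=(1-\chi)f_{s_{i-1}}+\chi f_{s_i}\qquad(1\le i\le l)
\]
are $G$-immersions on $\Sigma\times(-3,3)$.

Second, we pull back $W$. If $f\colon A\to V$ is any of the immersions $f_{s_i}$ or $F_i$, then
\[
f^*W=\{(y,w)\in A\times W\mid f(y)=p(w)\}
\]
is an $m$-manifold with a proper $G$-map to $A$. Over any fixed compact invariant subset of $A$, this map is a $G$-$\delta'$-fibration, where $\delta'\to0$ as $\delta\to0$. Indeed, to lift $\omega$, lift $f\omega$ to a path $\gamma$ in $W$, and pair $\gamma(s)$ with the unique point near $\omega(s)$ that $f$ sends to $p\gamma(s)$.

If $g\ne1$ has a fixed point in $f^*W$, then it has one in $W$. So $V^g=0$, and the fixed points of $g$ in $B$ are isolated. In particular, $G$ acts freely on the part of $f^*W$ over $\Sigma\times\R$.

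Third, we construct connecting pieces. For $0<i<l$, apply Lemma~\ref{lem:copy} to $f_{s_i}^*W\to\Sigma\times\R$, with $I=[-2,-1]$, $I'=[4,5]$, $e=1$ and $J=[-4,7]$. Let $E_i$ be the part of the resulting map over $\Sigma\times(1,5)$. Then:
\begin{itemize}
\item the part of $E_i$ over $(1,2)$ is the part of $F_i^*W$ over $(1,2)$;
\item the part of $E_i$ over $(4,5)$ is a translate of the part of $F_{i+1}^*W$ over $(-2,-1)$.
\end{itemize}
Choose $\zeta$ small, and then $\delta$ small. By Lemma~\ref{lem:local}(1), the modified map is then a $G$-fibration over $\Sigma\times[0,6]$ up to an error as small as we please.

Fourth, we assemble the following pieces, in this order:
\begin{itemize}
\item $f_0^*W$ over $P\cup\Sigma\times(-\infty,-1)$;
\item $F_1^*W,\ E_1,\ F_2^*W,\ E_2,\ \dots,\ F_l^*W$, where each $F_i^*W$ is restricted to $\Sigma\times(-2,2)$, and both $F_i^*W$ and $E_i$ are translated by $6(i-1)$;
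\item $f_1^*W$ over the complement of $P\cup\Sigma\times(-\infty,1]$ in $B$, with its collar translated by $6(l-1)$.
\end{itemize}
Consecutive pieces are $G$-isomorphic over a collar of length $1$, and we glue them there. The bases glue to $B$ with a longer collar inserted. Identify this with $B$ by a $G$-diffeomorphism that is the identity on $D$. We obtain a $G$-manifold $M$ and a proper $G$-map $q\colon M\to B$ with the required part over $D$. By the second step, the action is admissible, and it is free if the action on $W$ is.

Finally, cut $B$ along the middles of the overlaps. Let $A_1$ and $A_2$ be the unions of the odd and of the even regions. For $\delta$ small, $q$ is a $G$-fibration over fixed neighborhoods of $A_1$ and $A_2$ up to an arbitrarily small error. So Lemma~\ref{lem:local}(2) shows that $q$ is a $G$-$\epsilon$-fibration.
\end{proof}

\subsection{Recognizing the cover}

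\begin{lemma}\label{lem:unique}
For every $r>0$ there exists $\delta>0$ with the following property. Let $H$ be a finite group acting orthogonally on $V$. Let $p\colon W\to V$ and $p'\colon W'\to V$ be proper $H$-$\delta$-fibrations from admissible $m$-manifolds. If their parts over the open ball of radius $3r$ are $H$-isomorphic, then $W$ and $W'$ are $H$-homeomorphic.
\end{lemma}

\begin{proof}
Put $W_s=\{|p|\le sr\}$, and define $W'_s$ similarly. We identify $W_s$ with $W'_s$ for $s<3$. The action on $\{p\ne0\}$ is free, and radial segments provide vertical lifts for $|p|/\delta$ on its orbit manifold. Choose $\delta$ with $(c_0+1)\delta<r/2$, where $c_0=c_0(m,0)$. Proposition~\ref{prop:engulf} then gives the following.
\begin{itemize}
\item There is an $H$-homeomorphism $S$, supported in $W_{5/2}$, with $S(W_2)\subseteq W_1$. We regard it as a homeomorphism of both $W$ and $W'$.
\item Every compact subset of $W$ is carried into the interior of $W_2$ by some $H$-homeomorphism that fixes $W_1$. The same holds for $W'$.
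\end{itemize}
Start with $h_0=\mathrm{id}_W$ and $h'_0=\mathrm{id}_{W'}$. Given $h_j$, choose $u$ as in the second item for the compact set $h_j(W_j)$, and put $h_{j+1}=Suh_j$. Define $h'_{j+1}=Su'h'_j$ in the same way.

The sets $K_j=h_j^{-1}(W_1)$ increase and their interiors exhaust $W$. Likewise the sets $K'_j=(h'_j)^{-1}(W'_1)$ exhaust $W'$. Since $u$ and $u'$ fix $W_1$, the $H$-homeomorphism $(h'_{j+1})^{-1}h_{j+1}\colon K_{j+1}\to K'_{j+1}$ extends $(h'_j)^{-1}h_j\colon K_j\to K_j'$. The union of these maps is the required homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wrap}]
The group $G$ acts on the torus $T=V/L$, whose tangent bundle is $T\times V$. Let $x\in T$ be the image of $0$. The stabilizer $H$ of $0$ in $\Gamma$ maps isomorphically onto $G_x$, and $H=G$ if $\Gamma$ splits.

Dividing $p$ by a large constant, we may assume that it is a $G$-$\delta$-fibration with $\delta$ as small as we please. Proposition~\ref{prop:framed} gives a $G$-$\epsilon$-fibration $q\colon M\to T$, with $\epsilon$ as small as we please and with $D$ independent of $\epsilon$. By Remark~\ref{rem:covers}, the induced map $\bar q\colon\overline M\to V$ is a proper $\Gamma$-$\epsilon$-fibration. It has the same part as $p$ over $D$, equivariantly for $H$. So Lemma~\ref{lem:unique} gives an $H$-homeomorphism $\overline M\to W$, which we use to transport the $\Gamma$-action to $W$.

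By Theorem~\ref{thm:suck}, the map $q$ is close to a $G$-MAF. By Remark~\ref{rem:covers}, this lifts to a $\Gamma$-MAF $\overline M\to V$.
\end{proof}

\begin{remark}
For $D_\infty$ the action itself can be seen directly. Let $p\colon W\to\R$ be a $C_2$-MAF, with involution $R$. Hughes's approximate isotopy covering theorem \cite[\S2.5]{HK} gives a homeomorphism $h$ with $|ph-p-\frac12|<\frac1{10}$. Put $R'=hRh^{-1}$. Then $|pR'R-p-1|<\frac15$. Hence $R$ and $R'$ generate a cocompact, proper action of $C_2*C_2=D_\infty$, which is free if $R$ is. The dihedral relation holds because the translation $R'R$ is defined as a product of two involutions.
\end{remark}

\section{Actions that do not wrap up}\label{sec:examples}

Our counterexamples are products with a compact defect. Let $F$ be a closed $G$-manifold, and define
\[
p_0\colon W_0=F\times V\longrightarrow V;\qquad(y,v)\longmapsto\max(0,1-1/|v|)\,v.
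\]
This is a uniform limit of $G$-fibrations, so it is a $G$-MAF by Lemma~\ref{lem:local}(1).

Suppose $p\colon W\to V$ is a proper $G$-map from a manifold, and that there are $G$-maps $r\colon W\to W_0$ and $\pi\colon W_0\to W$ over $V$ such that $\pi r$ is $G$-homotopic to the identity over $V$. Then $p$ is also a $G$-MAF. To lift $\omega$ from $w$, follow the homotopy from $w$ to $\pi r(w)$ during the initial time $\eta(\omega)/2$, with $\eta$ as in Lemma~\ref{lem:local}, and then follow the reparametrized path $\pi\Lambda(rw,\omega)$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Under (1) every $G$-action is admissible, so (2) follows from Theorem~\ref{thm:wrap}.

Suppose (1) fails. Then some $v$ with $0<|v|<1$ has stabilizer $H\ne1$. Let $F$ be the unit sphere of $\R[G]^5$, and let $y\in F^G$. The point $(y,v)$ has an $H$-invariant linear neighborhood $\R^d\times U\subseteq p_0^{-1}(0)$, with $U^H=0$, that is disjoint from its translates by elements outside $H$. Here $d\ge5$ and $U\ne0$.

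Choose an arc $A\subset\R^d$ whose complement is not simply connected \cite{Bl}. The quotient $\R^d/A$ is simply connected, so it is not a manifold at the image of $A$. On the other hand, $A$ is cellular in $\R^d\times U$, because $U\ne0$ \cite{Mc}. Let $\pi\colon W_0\to W$ collapse each translate of $A$ to a point. Then $W$ is a connected $G$-manifold, and $p_0$ induces a proper $G$-map $p\colon W\to V$.

By Tietze's theorem, a contraction of $A$ in itself extends to a compactly supported homotopy of $\R^d$. Damping it out along $U$ and translating gives a $G$-homotopy $e_s$ of $W_0$ over $V$, starting at the identity. We have $e_1=r\pi$ for a $G$-map $r$, and $e_s$ descends to a homotopy from $\mathrm{id}_W$ to $\pi r$. Thus $p$ is a $G$-MAF.

The fixed set $W^H$ is obtained from the manifold $W_0^H$ by collapsing finitely many arcs. So its non-manifold points form a finite, nonempty set. In any $\Gamma$-action extending the $G$-action, the subgroup $L^H$ commutes with $H$ and therefore preserves this set. But $L^H$ is infinite, since $V^H\ne0$. So no such action is proper.
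\end{proof}

\begin{example}
The failure is not caused only by wildness. Let $\Gamma=\Z\times D_\infty$, so that $G=C_2$ acts on $V=\R^2$ by a reflection. Let $F=S^4$, also with a reflection. Then $W_0^G=S^3\times\R$ has codimension two, and its complement has fundamental group $\Z$. By Gordon \cite{Go}, there is a smooth involution of $S^6$ whose fixed set is a knotted $4$-sphere with nonabelian knot group. Let $W$ be the equivariant connected sum of $W_0$ with this sphere, formed in the interior of $p_0^{-1}(0)$.

We have replaced one $G$-contractible ball by another, so $W$ has a $G$-MAF to $V$ by the observation above. The group $\pi_1(W\setminus W^G)$ is nonabelian, but it becomes cyclic if the new ball is removed. In a proper $\Gamma$-action extending the involution, a high power of the central translation would move a pair of noncommuting loops off that ball. This is impossible.
\end{example}

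\begin{example}
Finally, statement (1) of the Main Theorem need not imply (2) when $\Gamma$ does not split. Let $\Gamma$ be a nonabelian, torsion-free crystallographic group of rank $n>4$. Then $W=\R^n$ satisfies (1). Every $g\in G$ fixes a nonzero vector, since otherwise a lift of $g\ne1$ to $\Gamma$ would fix a point of $V$ and have finite order. So an admissible $G$-action is free. But no nontrivial finite group acts freely on $\R^n$.
\end{example}

\end{document}
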